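\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)},leftmargin=1cm}

\newcommand{\bF}{\mathbb F}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\val}{\mathsf v}

\begin{document}

\title{Factoring polynomials modulo prime powers is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polynomial factorization, prime power moduli, NP-completeness, local orders}
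\subjclass[2020]{11Y16, 11S05, 13P05, 68Q17}

\begin{abstract}
Let $p$ be a fixed prime. We show that it is NP-complete to decide, given a monic polynomial $f\in\bZ[X]$ and a modulus $p^k$, whether $f$ is reducible modulo $p^k$. The same holds for polynomials over $\bF_p[T]/(T^k)$. Unless $\mathrm P=\mathrm{NP}$, polynomials over these rings therefore cannot be factored in polynomial time. This settles a problem left open by von zur Gathen and Hartlieb. Efficient algorithms are known when $k\le 4$ and when $p^k$ does not divide the discriminant of $f$.
\end{abstract}

\maketitle

\section{Introduction}

If $p$ is a prime and $k\ge 2$, a monic polynomial over $\bZ/p^k\bZ$ can be a product of atoms (irreducible elements) in many ways. For instance, $X^2\equiv(X+cp)(X-cp)$ modulo $p^2$ for every integer $c$, and the lengths of two factorizations of one polynomial can have an arbitrarily large ratio \cite{FF}. The basic algorithmic problem is to find a single factorization, or merely to decide whether a given polynomial is an atom.

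At both ends of the range of exponents the problem is well understood. Polynomials over $\bF_p$ and over $\bQ_p$ can be factored in randomized polynomial time (see \cite{Ber,CZ} and \cite{CG}). For moduli with several prime divisors, factoring polynomials is at least as hard as splitting the modulus \cite{Sha}, but this says nothing about prime powers.

Von zur Gathen and Hartlieb \cite{GH} studied prime power moduli, both over $\bZ$ and over polynomial rings with finite constant field. They gave a randomized polynomial-time algorithm for the case in which $p^k$ does not divide the discriminant, and were left with exhaustive search otherwise. Later work has concentrated on small exponents and on factors of special shape. S\u{a}l\u{a}gean \cite{Sal} treated $k=2$. After partial results of Sircana \cite{Sir}, Dwivedi, Mittal, and Saxena \cite{DMS} showed how to find a proper factor, or establish that there is none, in randomized polynomial time for $k\le4$. Linear factors can be found efficiently for all $k$ \cite{BLQ}, and Chakrabarti, Dwivedi, and Saxena \cite{CDS} find factors of bounded degree when $k$ is bounded. These papers leave open whether the general problem can be solved in time polynomial in $\deg f$ and $k\log p$. We know of no earlier hardness result for it.

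Our main theorem answers this question. Polynomials are given by their lists of coefficients, and the modulus is written out in full. Up to a constant factor, this amounts to giving $k$ in unary.

\begin{theorem}\label{t-main}
Fix a prime $p$, and let $(D_0,\pi)$ be either $(\bZ,p)$ or $(\bF_p[T],T)$. The following problem is NP-complete under deterministic polynomial-time many-one reductions: given a non-constant monic polynomial $f\in D_0[X]$ and a modulus $\pi^k$ with $k\ge1$, decide whether $f$ is a product of two non-units in $(D_0/\pi^kD_0)[X]$.
\end{theorem}

In particular, testing irreducibility modulo powers of $2$ is coNP-complete. The theorem has the following consequences.

\begin{corollary}\label{c-main}
Let $p$, $D_0$, and $\pi$ be as in Theorem~\ref{t-main}.
\begin{enumerate}
\item If a polynomial-time algorithm splits every reducible monic polynomial modulo $\pi^k$ into two non-units, or into atoms, then $\mathrm P=\mathrm{NP}$. If a randomized polynomial-time algorithm does so with bounded error, then $\mathrm{RP}=\mathrm{NP}$.
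\item It is NP-hard to compute the $\pi$-adic distance from a monic polynomial to the set of reducible monic polynomials of the same degree.
\end{enumerate}
\end{corollary}

\begin{remark}
In our reduction, $k$ grows polynomially with the size of the instance. We do not decide whether there is a polynomial-time algorithm for each fixed $k\ge5$.
\end{remark}

One step of the proof parallels an idea that Baeth and Smertnig used for local quaternion orders \cite[Lemma 2.6 and Theorem 5.8]{BS}. If $J$ is the radical of such an order, then every non-zero-divisor in $J\setminus J^2$ is an atom. This is a congruence condition, so it survives perturbation. Adding powers of $\pi$ to one well-chosen element, they obtain a whole family of atoms. For polynomials, the underlying criterion is that of Sch\"onemann and Eisenstein.

A monic polynomial is an atom modulo $\pi^k$ precisely when \emph{all} of its monic perturbations by multiples of $\pi^k$ are irreducible. We construct a family of perturbations $R+r$ of one polynomial $R$ in which the relevant maximal ideal $J$ moves with $r$. Three cases occur. If $r$ is integral and $R+r\in J\setminus J^2$, then $R+r$ is irreducible. If $r$ is integral and $R+r\in J^2$, then $R+r$ has a root, and we arrange that this happens exactly when $r$ encodes a solution of an exact cover problem. If $r$ is not integral, then a separate ramification argument shows that $R+r$ is irreducible.

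Section~\ref{s-background} collects the tools. In Section~\ref{s-finite} we translate exact covers into a problem over a finite field, and in Section~\ref{s-perturb} we treat the three cases. In Section~\ref{s-transfer} we transfer the family $R+r$ to a single residue class modulo $\pi^k$ and prove Theorem~\ref{t-main}.

\section{Background}\label{s-background}

We write $\bN_0=\{0,1,2,\ldots\}$, and $[a,b]$ for the set of integers between $a$ and $b$. Throughout, $p$, $D_0$, and $\pi$ are as in Theorem~\ref{t-main}. Let $D$ be the $\pi$-adic completion of $D_0$ and let $K$ be its quotient field. In both cases $D/\pi D=\bF_p$ and $p\in\pi D$. Algebraic extensions of $K$ are taken in a fixed algebraic closure $\overline K$, with valuation $\val_K$ normalized by $\val_K(\pi)=1$. The valuation ring of a finite extension $E$ of $K$ is $\cO_E$.

\subsection{Polynomials modulo prime powers}

A non-constant monic polynomial $f\in D[X]$ is \emph{reducible modulo $\pi^k$} if its image in $(D/\pi^kD)[X]$ is a product of two non-units, and \emph{irreducible modulo $\pi^k$} otherwise. The units of this ring are the polynomials that are non-zero constants modulo $\pi$.

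\begin{lemma}\label{l-monic}
A non-constant monic polynomial $f\in D[X]$ is reducible modulo $\pi^k$ if and only if $f\equiv F_1F_2\pmod{\pi^k}$ for some non-constant monic $F_1$, $F_2\in D[X]$.
\end{lemma}

\begin{proof}
Non-constant monic polynomials are non-units, so the condition is sufficient. Conversely, let $f\equiv f_1f_2$ with non-units $f_1$ and $f_2$. A polynomial over $D/\pi^kD$ that is non-zero modulo $\pi$ is a unit times a monic polynomial \cite[Theorem XIII.6]{McD}. Hence $f\equiv\varepsilon F_1F_2$ with a unit $\varepsilon$ and non-constant monic $F_1$, $F_2$. Reduction modulo $\pi$ gives $\deg F_1F_2=\deg f$. Comparing degrees and leading coefficients modulo $\pi^k$ then gives $\varepsilon=1$.
\end{proof}

\subsection{Local fields}

We use Hensel's lemma for simple roots over complete local rings, as well as the following standard facts (see \cite[Chapters I and II]{Lang} and \cite[Lemma I.2.9]{Neu}).

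\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{f-ram} Let $E/L$ be an extension of fields that are finite over $K$, and normalize the valuation so that $L$ has value group $\bZ$. If the value of some element of $E$ has denominator $q$ in lowest terms, then $[E:L]\ge q$.
\item\label{f-krasner} (Krasner's lemma.) Let $\alpha$, $\theta\in\overline K$ with $\alpha$ separable over $K$. If $\val_K(\theta-\alpha)>\val_K(\alpha'-\alpha)$ for all conjugates $\alpha'\ne\alpha$ of $\alpha$, then $\alpha\in K(\theta)$.
\item\label{f-disc} Let $A$ be an integrally closed domain with quotient field $F$. Let $\alpha$ be integral over $A$ and separable over $F$, and let $\Delta$ be the discriminant of its minimal polynomial. Then every element of $F(\alpha)$ that is integral over $A$ lies in $\Delta^{-1}A[\alpha]$.
\end{enumerate}

We need versions of irreducibility and of solvability that tolerate errors divisible by $\pi$.

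\begin{definition}
Let $L/K$ be finite and let $P\in L[Y]$ be monic of degree $q$.
\begin{enumerate}
\item $P$ is \emph{stably irreducible} if the following holds: whenever $E/L$ is finite and a monic polynomial $G\in P+\pi\cO_E[Y]$ of degree $q$ has a root in $E$, then $[E:L]\ge q$.
\item $P$ \emph{stably has a root} if every polynomial in $P+\pi\cO_L[Y]$, of any degree, has a root in $L$.
\end{enumerate}
\end{definition}

\subsection{Exact covers}

An instance of \textsc{Exact Cover by 3-Sets} consists of three-element subsets $S_1,\ldots,S_{l-1}$ of $[1,3n]$. An \emph{exact cover} is a set $I\subset[1,l-1]$ such that every element of $[1,3n]$ lies in $S_i$ for exactly one $i\in I$. Deciding whether an exact cover exists is NP-complete \cite[Problem SP2]{GJ}. An exact cover has $n$ elements, so we may assume $1\le n<l$.

In Sections~\ref{s-finite} and~\ref{s-perturb} we fix such an instance. We put $S_l=\emptyset$ and let $q$ be the least power of $p^2$ with
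\begin{equation}\label{e-q}
q>9l^2.
\end{equation}

\section{Exact covers in finite fields}\label{s-finite}

In this section we construct a finite field $\kappa$, an additive subgroup $V\subset\kappa$, and a polynomial $\rho\in\kappa[Y]$ such that $\rho(V)$ meets $V$ if and only if there is an exact cover. We use Kummer extensions on whose generators the $q$-th power map acts by scaling, as in the decoding of folded Reed--Solomon codes \cite{GR}. Sets are encoded by products, as in the usual hardness proof for \textsc{Subset Product} (see \cite[Problem SP14]{GJ}).

Let $\gamma$ generate $\bF_q^\times$. The binomial $Z^t-\gamma$ is irreducible over $\bF_q$ provided that every prime divisor of $t$ divides $q-1$, and that $q\equiv1\pmod4$ in case $4\mid t$ \cite[Theorem 3.75]{LN}. Since $q$ is a square, this applies to $t=(q-1)^2$. Let $z$ be a root of $Z^{(q-1)^2}-\gamma$, and put
\[
a=z^{q-1},\qquad \kappa_0=\bF_p(a),\qquad \kappa=\bF_p(z).
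\]
Then $\bF_q\subset\kappa_0\subset\kappa$, and
\begin{equation}\label{e-tower}
[\kappa_0:\bF_q]=[\kappa:\kappa_0]=q-1,\qquad a^q=\gamma a,\qquad z^q=az.
\end{equation}

For $h=\sum h_iZ^i\in\kappa_0[Z]$ let $h^*=\sum h_i^qa^iZ^i$. The map $h\mapsto h^*$ is a degree-preserving ring automorphism, and $h(z)^q=h^*(z)$. Hence the $q$-th power map permutes
\[
V=\{\,h(z): h\in\kappa_0[Z],\ \deg h\le l-2\,\}.
\]
For $\beta\in\kappa_0$ we have
\[
(Z-\beta)^*=a\big(Z-\Phi(\beta)\big),\qquad\text{where }\Phi(\beta)=\beta^q/a.
\]

\begin{lemma}\label{l-chains}
Let $\beta_1,\ldots,\beta_l\in\kappa_0$ and $B=\prod_{i=1}^l(Z-\beta_i)$. Let $u\in\kappa_0[Z]$ be monic with $u(0)\ne0$ and $\deg u<q-1$. Then $u$ divides $Bu^*$ if and only if
\[
u=\prod_{i=1}^l\prod_{s=0}^{n_i-1}\big(Z-\Phi^s(\beta_i)\big)
\qquad\text{for some } n_1,\ldots,n_l\in\bN_0.
\]
\end{lemma}

\begin{proof}
Let $d=\deg u$. If $u$ has the stated form, then $Bu^*=a^du\prod_i(Z-\Phi^{n_i}(\beta_i))$.

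We prove the converse by induction on $d$, for all choices of the $\beta_i$ at once. The case $d=0$ is clear. Let $d>0$ and $u\mid Bu^*$. Suppose that $u$ is coprime to $B$. Then $u\mid u^*$, and so $u^*=a^du$. Since $u(z)\neq0$, we obtain $u(z)^{q-1}=a^d=(z^d)^{q-1}$. Thus $u(z)\in\bF_qz^d$. As $d<[\kappa:\kappa_0]$, this forces $u=Z^d$, contradicting $u(0)\ne0$.

Therefore $u=(Z-\beta_i)u_1$ for some $i$. Let $B_1$ arise from $B$ by replacing $\beta_i$ with $\Phi(\beta_i)$. Then $Bu^*=a(Z-\beta_i)B_1u_1^*$, and hence $u_1\mid B_1u_1^*$. The induction hypothesis, applied to $u_1$ and $B_1$, gives the claim.
\end{proof}

From now on we take
\[
\beta_i=\prod_{y\in S_i}(1-\gamma^{ly}a)\quad\text{for }i\in[1,l],
\qquad B=\prod_{i=1}^l(Z-\beta_i),
\]
so that $\beta_l=1$, and we put
\[
c=(-1)^l\prod_{s=0}^{l-n-1}\Phi^s(1)\prod_{y=1}^{3n}(1-\gamma^{ly}a).
\]
Since $a\notin\bF_q$, we have $c\ne0$.

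\begin{lemma}\label{l-cover}
There is an exact cover if and only if there is a monic $u\in\kappa_0[Z]$ of degree $l$ with $u(0)=c$ and $u\mid Bu^*$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-chains}, such a polynomial exists if and only if there are $n_1,\ldots,n_l\in\bN_0$ with sum $l$ and
\begin{equation}\label{e-product}
\prod_{i=1}^l\prod_{s=0}^{n_i-1}\Phi^s(\beta_i)
=\prod_{s=0}^{l-n-1}\Phi^s(1)\prod_{y=1}^{3n}(1-\gamma^{ly}a).
\end{equation}
Given an exact cover $I$, take $n_i=1$ for $i\in I$, take $n_l=l-n$, and let all other $n_i$ be zero. Then \eqref{e-product} holds.

Conversely, suppose that the $n_i$ have sum $l$ and satisfy \eqref{e-product}. Induction on $s$, using \eqref{e-tower}, shows that
\[
\Phi^s(1)\in\bF_q^\times a^{-s}
\qquad\text{and}\qquad
\Phi^s(\beta_i)=\Phi^s(1)\prod_{y\in S_i}(1-\gamma^{ly+s}a).
\]
So each side of \eqref{e-product} is the product of an element of $\bF_q^\times$, a power $a^{-t}$ with $0\le t\le l^2$, and at most $3l$ factors $1-\gamma^{ly+s}a$. After multiplication by $a^{l^2}$, both sides are polynomials in $a$ over $\bF_q$ of degree at most $l^2+3l<q-1$. By \eqref{e-tower}, these two polynomials coincide. In particular, they have the same non-zero roots, counted with multiplicity.

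For $y\in[1,3n]$ and $s\in[0,l-1]$, the integers $ly+s$ are pairwise distinct and lie in $[1,3l^2]$. By \eqref{e-q}, the elements $\gamma^{ly+s}$ are pairwise distinct as well. Comparing the multiplicities of the factor $1-\gamma^{ly}a$, we find that each $y$ lies in $S_i$ for exactly one $i$ with $n_i>0$. Thus $\{\,i<l:n_i>0\,\}$ is an exact cover.
\end{proof}

\begin{proposition}\label{p-rho}
Let
\[
\rho(Y)=z^{-1}\Big(B(z)\,(zY+z^l+c)^{q-1}-a^lz^l-B(0)c^{q-1}\Big)\in\kappa[Y].
\]
\begin{enumerate}
\item\label{p-rho:deg} $\deg\rho=q-1$, and $\rho'(x)\ne0$ for all $x\in V$.
\item\label{p-rho:cover} There is an exact cover if and only if $\rho(x)\in V$ for some $x\in V$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x=h(z)\in V$ with $\deg h\le l-2$, put $u=Z^l+Zh+c$. As $x$ runs through $V$, this polynomial runs through all monic polynomials of degree $l$ with constant term $c$. Since $l<q-1$, both $u(z)$ and $B(z)$ are non-zero.

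\ref{p-rho:deg} The leading term of $\rho$ is $B(z)z^{q-2}Y^{q-1}$, and $\rho'(x)=-B(z)u(z)^{q-2}$.

\ref{p-rho:cover} We have $\rho(x)\in V$ if and only if $B(z)u(z)^{q-1}=w(z)$ for some $w\in\kappa_0[Z]$ of degree $l$ with leading coefficient $a^l$ and constant term $B(0)c^{q-1}$. Multiplication by $u(z)$ turns this equation into $B(z)u^*(z)=u(z)w(z)$. Since $2l<q-1$, the latter is equivalent to $Bu^*=uw$. If $u\mid Bu^*$, then the quotient automatically has the required degree, leading coefficient, and constant term. Hence $\rho(x)\in V$ if and only if $u\mid Bu^*$, and Lemma~\ref{l-cover} applies.
\end{proof}

\section{Perturbations from a monogenic order}\label{s-perturb}

We now realize $\kappa$ as the residue field of a local field $L$, in such a way that $V$ can be read off from a non-maximal order $D[\alpha]$ of $L$.

Let $\psi\in D_0[Z]$ be the lift of the minimal polynomial of $\gamma$ over $\bF_p$ with coefficients in $\{0,\ldots,p-1\}$. By \eqref{e-tower}, the polynomials $\psi(Z^{q-1})$ and $\psi(Z^{(q-1)^2})$ reduce to the minimal polynomials of $a$ and $z$. Let $\zeta\in\overline K$ be a root of the second one, and put
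\[
\omega=\zeta^{q-1},\qquad W_0=D[\omega],\qquad W=D[\zeta].
\]
Then $W_0\subset W$ are unramified extensions of $D$. We identify their residue fields with $\kappa_0\subset\kappa$ by sending $\zeta$ to $z$, and denote residue classes by a bar.

Fix $m\in\{2,3\}$ with $p\nmid m$, and let $\varpi\in\overline K$ satisfy
\[
\varpi^m=\pi\zeta.
\]
The field $L=K(\zeta,\varpi)$ is separable over $K$. Its valuation ring is $\cO=W[\varpi]$, with prime element $\varpi$ and residue field $\kappa$. In this section we use the valuation $\val=m\val_K$, so that $\val(\varpi)=1$. Note that
\begin{equation}\label{e-char}
p\in\pi\cO\subset\varpi^2\cO.
\end{equation}
In particular, the $p$-th power map is additive on $\cO_E/\varpi^2\cO_E$ for every finite extension $E/L$. Finally, put
\[
\alpha=\omega+\varpi,\qquad j=l-2,\qquad \Lambda=\pi^{-j}D[\alpha].
\]

\begin{lemma}\label{l-order}
We have $L=K(\alpha)$. Moreover, $\Lambda\cap\cO=\bigoplus_{s=0}^{m-1}M\varpi^s$ for a subgroup $M\subset W$ whose image in $\kappa$ is $V$.
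\end{lemma}

\begin{proof}
The ring $D[\alpha]$ is complete and local, and $\overline\alpha=a$ is a simple root of the reduction of $\psi(Z^{q-1})$. By Hensel's lemma, $D[\alpha]$ contains a root of $\psi(Z^{q-1})$ with residue class $a$. The only such root in $\cO$ is $\omega$. Thus $D[\alpha]=W_0[\varpi]$. Since $\zeta=\varpi^m/\pi$, it follows that $L=K(\alpha)$.

The elements $\zeta^i\varpi^s$ with $i\in[0,q-2]$ and $s\in[0,m-1]$ form a $W_0$-basis of $\cO$. Since $\varpi^{m(q-1)}=\pi^{q-1}\omega\in W_0$, the corresponding elements $\varpi^{mi+s}=\pi^i\zeta^i\varpi^s$ form a $W_0$-basis of $D[\alpha]$. Therefore the second claim holds with
\[
M=\bigoplus_{i=0}^{q-2}\pi^{\max\{i-j,0\}}W_0\zeta^i.\qedhere
\]
\end{proof}

Let $\widetilde\rho\in D_0[\zeta][Y]$ be a lift of $\rho$ of degree $q-1$, and define
\[
R=Y^q+\varpi\widetilde\rho(Y)\in\cO[Y].
\]
We study the polynomials $R+r$ with $r\in\Lambda$, beginning with the two cases in which $r$ is integral.

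Let $r\in\Lambda\cap\cO$. By Lemma~\ref{l-order}, we have $r\equiv r_0+r_1\varpi\pmod{\varpi^2}$ with $r_0$, $r_1\in M$. Choose $\tau\in W$ with $\overline\tau^{\,q}=-\overline{r_0}$. Then $\overline\tau\in V$ and $\tau^q+r_0\in\pi W$. By \eqref{e-char},
\begin{equation}\label{e-eisenstein}
R+r\equiv(Y-\tau)^q+\varpi\big(\widetilde\rho(Y)+r_1\big)\pmod{\varpi^2\cO[Y]}.
\end{equation}
Thus $R+r$ lies in the maximal ideal $J=(\varpi,Y-\tau)$ of $\cO[Y]$. It lies in $J^2$ if and only if $\rho(\overline\tau)+\overline{r_1}=0$.

\begin{lemma}\label{l-integral}
Let $r\in\Lambda\cap\cO$, and let $r_1$ and $\tau$ be as above.
\begin{enumerate}
\item\label{l-integral:atom} If $\rho(\overline\tau)+\overline{r_1}\ne0$, then $R+r$ is stably irreducible.
\item\label{l-integral:root} If $\rho(\overline\tau)+\overline{r_1}=0$, then $R+r$ stably has a root.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{l-integral:atom} Let $E/L$ be finite and let $t\in E$ be a root of a monic polynomial in $R+r+\pi\cO_E[Y]$. Then $t\in\cO_E$, and \eqref{e-eisenstein} gives
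\[
(t-\tau)^q\equiv-\varpi\big(\widetilde\rho(t)+r_1\big)\pmod{\varpi^2\cO_E}.
\]
Hence $\val(t-\tau)>0$, and so $\widetilde\rho(t)+r_1$ is a unit. It follows that $\val(t-\tau)=1/q$. By \ref{f-ram}, we have $[E:L]\ge q$.

\ref{l-integral:root} Let $H\in R+r+\pi\cO[Y]$ and write $H(\tau+Y)=\sum h_iY^i$ with $h_i\in\cO$. Since $q>2$, the congruence \eqref{e-eisenstein} gives
\[
h_0\in\varpi^2\cO,\qquad h_1\equiv\varpi\widetilde\rho\,'(\tau)\pmod{\varpi^2},\qquad h_2\in\varpi\cO.
\]
Therefore $\varpi^{-2}H(\tau+\varpi Y)$ lies in $\cO[Y]$, and its reduction is a constant plus $\rho'(\overline\tau)Y$. By Proposition~\ref{p-rho}\ref{p-rho:deg}, this reduction has a simple root in $\kappa$. Hensel's lemma yields a root of $H$ in $L$.
\end{proof}

The non-integral perturbations need more care. For large $l$, the lattice $\Lambda$ contains non-integral $p$-th powers, and $Y^q+r$ is reducible whenever $-r$ is a $p$-th power. The term of degree $q-1$ in $R$ prevents such factorizations.

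\begin{lemma}\label{l-nonintegral}
If $r\in\Lambda\setminus\cO$, then $R+r$ is stably irreducible.
\end{lemma}

\begin{proof}
Let $\nu=-\val(r)$. Then $\nu$ is an integer with $1\le\nu\le mj\le3l$, and so $\nu^2<q$ by \eqref{e-q}. Write $\nu=d\mu$, where $d$ is a power of $p$ (possibly $1$) and $p\nmid\mu$. Then
\begin{equation}\label{e-d}
d^2\mid q,\qquad p\mid q/d,\qquad\text{and}\qquad \nu/q<1/d.
\end{equation}

Let $E/L$ be finite and let $t\in E$ be a root of a monic $G\in R+r+\pi\cO_E[Y]$ of degree $q$. Then $G=Y^q+\sum_{i=0}^{q-1}g_iY^i+r$, where $\val(g_i)\ge1$ for all $i$. Since $\deg\rho=q-1$, we have $\val(g_{q-1})=1$. As $r$ is not integral, neither is $t$. Therefore
\[
-r=t^q(1+y),\qquad\text{where } y=\sum_{i=0}^{q-1}g_it^{i-q}\text{ satisfies }\val(y)=1-\val(t)>1.
\]
It follows that $\val(t)=-\nu/q$ and $\val(y)=1+\nu/q$.

Since $\kappa$ is perfect, we can write $-r=\varepsilon^q\varpi^{-\nu}(1+\eta\varpi)$ with $\varepsilon\in\cO^\times$ and $\eta\in\cO$. Put $t_1=t/\varepsilon$ and $u=\varpi^\mu t_1^{q/d}$. Then $u^d=(1+\eta\varpi)/(1+y)$. Hence $u$ is a unit, and \eqref{e-char} gives
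\begin{equation}\label{e-u}
(u-1)^d\equiv\eta\varpi-y\pmod{\varpi^2\cO_E}.
\end{equation}
In particular, $\val(u-1)\ge1/d$.

We next approximate $\varpi$ by a $d$-th power in $E$. Choose integers $\mu'\ge1$ and $d'\ge0$ with $\mu\mu'=1+dd'$. By \eqref{e-d}, we may define
\[
x=\varpi^{-d'}t_1^{-\mu'q/d^2}\in E.
\]
Then $\varpi=u^{\mu'}x^d$. Thus $\val(x)=1/d$ and
\[
\val(\varpi-x^d)=1+\val(u^{\mu'}-1)\ge1+1/d.
\]

Choose $\eta_1\in\cO$ with $\eta_1^d\equiv\eta\pmod\varpi$, and put $w=u-1-\eta_1x$. From \eqref{e-char} and \eqref{e-u} we obtain
\[
w^d\equiv\eta(\varpi-x^d)-y\pmod{\varpi^2\cO_E}.
\]
By \eqref{e-d}, we have $\val(y)<1+1/d\le2$. Hence $\val(w^d)=\val(y)$, that is,
\[
\val(w)=\frac1d\Big(1+\frac\nu q\Big)=\frac{q/d+\mu}{q}.
\]
The numerator is not divisible by $p$, and so $[E:L]\ge q$ by \ref{f-ram}.
\end{proof}

Combining the three cases gives the main result of this section.

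\begin{theorem}\label{t-family}
Let $R$ and $\Lambda$ be as above.
\begin{enumerate}
\item\label{t-family:no} If there is no exact cover, then $R+r$ is stably irreducible for every $r\in\Lambda$.
\item\label{t-family:yes} If there is an exact cover, then $R+r$ stably has a root for some $r\in\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{t-family:no} By Lemma~\ref{l-nonintegral}, we may assume $r\in\cO$. Then $\overline\tau$ and $\overline{r_1}$ lie in $V$, whereas $\rho(\overline\tau)\notin V$ by Proposition~\ref{p-rho}\ref{p-rho:cover}. So Lemma~\ref{l-integral}\ref{l-integral:atom} applies.

\ref{t-family:yes} By Proposition~\ref{p-rho}\ref{p-rho:cover}, there is an $x\in V$ with $\rho(x)\in V$. Since also $x^q\in V$, there are $r_0$, $r_1\in M$ with $\overline{r_0}=-x^q$ and $\overline{r_1}=-\rho(x)$. For $r=r_0+r_1\varpi\in\Lambda\cap\cO$ we have $\overline\tau=x$, and Lemma~\ref{l-integral}\ref{l-integral:root} applies.
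\end{proof}

\section{Completing the reduction: Passage to the base ring}\label{s-transfer}

It remains to replace the family $R+r$ over $L$ by one residue class of polynomials over $D$. We do this by means of an expansion in powers of the minimal polynomial of $\alpha$, of the kind familiar from MacLane's theory of key polynomials \cite{Mac}. This step does not depend on the particular data of Section~\ref{s-perturb}.

\begin{proposition}\label{p-transfer}
Let $L=K(\alpha)$ be separable of degree $N$ over $K$, with $\alpha\in\cO_L$. Let $\varphi\in D[X]$ be the minimal polynomial of $\alpha$ and let $\Delta$ be its discriminant. Let $j\in\bN_0$, let $q\ge2$, and let $R=Y^q+\sum_{i=0}^{q-1}R_iY^i\in\cO_L[Y]$. Using \ref{f-disc}, write $\Delta R_i=b_i(\alpha)$ with $b_i\in D[X]$ and $\deg b_i<N$. Put
\[
C=\pi^{2j+1}\Delta^3,\qquad k=q\val_K(C)-j,\qquad
f=\varphi^q+\sum_{i=0}^{q-1}\Delta^{-1}C^{q-i}\,b_i\,\varphi^i.
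\]
Then $f\in D[X]$ is monic of degree $Nq$, and the following hold.
\begin{enumerate}
\item\label{p-transfer:no} If $R+r$ is stably irreducible for all $r\in\pi^{-j}D[\alpha]$, then $f$ is irreducible modulo $\pi^k$.
\item\label{p-transfer:yes} If $R+r$ stably has a root for some $r\in\pi^{-j}D[\alpha]$, then $f$ is reducible modulo $\pi^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion follows from $\Delta\mid C$ and $\deg b_i<N$. Let $\delta=\val_K(\Delta)$, so that $\val_K(C)=2j+1+3\delta$. The roots of $\varphi$ are integral. Hence
\begin{equation}\label{e-delta}
\val_K(\alpha-\alpha')\le\val_K(\varphi'(\alpha))\le\delta
\end{equation}
for every root $\alpha'\ne\alpha$ of $\varphi$. The polynomials congruent to $f$ modulo $\pi^k$ are those of the form $F=f+\pi^{-j}C^qg$ with $g\in D[X]$. They satisfy
\begin{equation}\label{e-scaled}
\frac{F}{C^q}=\Big(\frac\varphi C\Big)^q+\sum_{i=0}^{q-1}\frac{b_i}{\Delta}\Big(\frac\varphi C\Big)^i+\frac{g}{\pi^j}.
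\end{equation}

\ref{p-transfer:no} Suppose that $f$ is reducible modulo $\pi^k$. By Lemma~\ref{l-monic}, one such $F$ is a product $F_1F_2$ of non-constant monic polynomials in $D[X]$. Let $\theta\in\overline K$ be a root of $F_1$. After applying a $K$-automorphism of $\overline K$ to $\theta$, we may assume that no root of $\varphi$ is closer to $\theta$ than $\alpha$. The element $\theta$ is integral, and $E=K(\theta)$ satisfies $[E:K]<Nq$.

By \eqref{e-scaled}, the element $t=\varphi(\theta)/C\in E$ is a root of
\[
G=Y^q+\sum_{i=0}^{q-1}\frac{b_i(\theta)}{\Delta}Y^i+\frac{g(\theta)}{\pi^j}\in E[Y].
\]
All coefficients of this monic polynomial have valuation at least $-\delta-j$, and hence so does $t$. Thus $\val_K(\varphi(\theta))\ge j+1+2\delta$. Our choice of $\theta$ gives $\val_K(\theta-\alpha')\le\val_K(\alpha-\alpha')$ for all roots $\alpha'\ne\alpha$ of $\varphi$. Therefore
\begin{equation}\label{e-close}
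\val_K(\theta-\alpha)\ge\val_K(\varphi(\theta))-\val_K(\varphi'(\alpha))\ge j+1+\delta.
\end{equation}
By \eqref{e-delta} and \ref{f-krasner}, we have $L\subset E$, and so $[E:L]<q$. Put $r=\pi^{-j}g(\alpha)$. Then \eqref{e-close} also shows that $G\in R+r+\pi\cO_E[Y]$. Hence $R+r$ is not stably irreducible.

\ref{p-transfer:yes} Write $r=\pi^{-j}g(\alpha)$ with $g\in D[X]$ and $\deg g<N$. Then $F=f+\pi^{-j}C^qg$ is monic of degree $Nq$. Let $\lambda=C/\varphi'(\alpha)$. Each of $\lambda^2/C$, $\lambda/\Delta$, and $\lambda/\pi^j$ lies in $\pi\cO_L$. Taylor expansion at $\alpha$ therefore gives, modulo $\pi\cO_L[Y]$,
\[
\frac{\varphi(\alpha+\lambda Y)}{C}\equiv Y,\qquad
\frac{b_i(\alpha+\lambda Y)}{\Delta}\equiv R_i,\qquad
\frac{g(\alpha+\lambda Y)}{\pi^j}\equiv r.
\]
By \eqref{e-scaled}, we have $C^{-q}F(\alpha+\lambda Y)\in R+r+\pi\cO_L[Y]$. So $F$ has a root in $L$. The minimal polynomial of this root is a monic divisor of $F$ in $D[X]$, of degree at most $N<Nq$. Thus $f$ is reducible modulo $\pi^k$.
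\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{t-main}]
By Lemma~\ref{l-monic}, reducibility is certified by two monic polynomials over $D_0/\pi^kD_0$ of degree less than $\deg f$. Hence the problem is in NP.

Given an instance of \textsc{Exact Cover by 3-Sets}, form $q$, $\alpha$, $j$, and $R$ as in Sections~\ref{s-background}--\ref{s-perturb}, and let $f$ and $k$ be as in Proposition~\ref{p-transfer}. By that proposition and Theorem~\ref{t-family}, the polynomial $f$ is reducible modulo $\pi^k$ if and only if there is an exact cover. We must check that $f\in D_0[X]$, and that $f$ and $\pi^k$ can be computed in time polynomial in $l$.

We have $q\le9p^2l^2$. Thus a model of $\bF_q$, a generator $\gamma$, and the polynomial $\psi$ can be found by exhaustive search. This gives the presentation $\kappa=\bF_p[Z]/(\psi(Z^{(q-1)^2}))$, in which we compute $B$, $c$, and $\rho$ from their definitions. We obtain $\widetilde\rho$ by lifting the coordinates of the coefficients of $\rho$ to $\{0,\ldots,p-1\}$.

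The ring $A=D_0[\zeta,\varpi]$ is a free $D_0$-module of rank
\[
N=[L:K]=m(q-1)^2\log_pq,
\]
with a basis of monomials $\zeta^i\varpi^s$. It contains $\alpha$ and the coefficients $R_i$ of $R$. In this basis, multiplication by $\zeta$ and by $\varpi$ is given by explicit matrices with entries of bounded size. The polynomial $\varphi\in D_0[X]$ is the characteristic polynomial of multiplication by $\alpha=\zeta^{q-1}+\varpi$. Since $\alpha$ has degree $N$, it generates the quotient field of $A$ over that of $D_0$. Hence $b_i\in D_0[X]$ by \ref{f-disc}, and the coefficients of $b_i$ are the solution of a non-singular linear system.

Characteristic polynomials, determinants, and solutions of linear systems over $\bZ$ and $\bF_p[T]$ can be computed in polynomial time. Thus we obtain $\varphi$, $\Delta$, the $b_i$, and then $f\in D_0[X]$ in polynomial time. Finally, $\val_K(\Delta)$ is at most the length of the encoding of $\Delta$. Therefore $k=q(2j+1+3\val_K(\Delta))-j$ is polynomially bounded, and $\pi^k$ can be written out in polynomial time.
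\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-main}]
(1) Run the algorithm on $f$ for its allotted time, and accept if the output consists of at least two non-units whose product is $f$ modulo $\pi^k$. This condition can be checked in polynomial time, and it never holds if $f$ is irreducible. Hence the problem of Theorem~\ref{t-main} lies in P, respectively in RP.

(2) By Lemma~\ref{l-monic}, the polynomial $f$ is reducible modulo $\pi^k$ if and only if the distance in question, measured in the maximum norm on coefficients, is at most $|\pi|^k$.
\end{proof}

\end{document}
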